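\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pa}{\partial}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\ProofOf}[1]{\noindent{\it Proof of #1\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Persistent Singularities of Fronts \\ and Their Tangent Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract.
\end{center}
We show that generic frontal surfaces in $\R P^5$, and their tangent varieties, have infinitely many topological types of singularities. Thus the classification problem posed for them by Ishikawa has no finite solution. More generally, the cone over any closed hypersurface of $\R P^{n-1}$ occurs as a fibre of an $n$-dimensional front in $\R P^{2n+1}$, and of its tangent map, in a way that survives every small perturbation of the Grassmannian lifting. Moreover, fronts of dimension $n\geq 2$ and codimension $N\geq 2$ have persistent singular points of arbitrarily high order, except possibly when $n=N=2$.

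\section{Introduction}

A frontal is a parametrised variety whose tangent spaces extend smoothly across its singular points. It is the projection of an integral map of the canonical differential system on a Grassmannian bundle, and it is called a front if this integral map is an immersion. Fronts are the graphs of multi-valued solutions of first order systems of partial differential equations \cite{Lychagin}\cite{Givental95}. Frontals form the natural class of varieties for which the tangent variety is defined \cite{Ishikawa12}.

The generic singularities of these objects are well understood in two situations. A front of codimension one is given by a generating family, which can be perturbed freely. Hence a generic one is a finite map of bounded multiplicity, and up to dimension five its singularities form the list $A$, $D$, $E$ of Arnol'd and Zakalyukin \cite{AGV}. An integral curve is obtained by integration from functions which again can be perturbed freely. From this, Ishikawa \cite{Ishikawa12} derived short finite lists for the singularities of tangent varieties to generic framed curves in every codimension. He then asked for the corresponding classification for surfaces: Problem 3 of \cite{Ishikawa12} concerns the tangent varieties to the projections in $\R P^5$ of generic integral surfaces.

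When the dimension and the codimension both exceed one, the integrality condition is a genuine system of partial differential equations. The classification results known to us assume corank one. Givental' \cite{Givental95} classified multi-valued solutions whose projections have Whitney singularities. For hypersurfaces, the stability and deformation theory of integral maps of corank one was developed in \cite{Ishikawa05}\cite{MNO}. The $h$-principles of del Pino and Toussaint \cite{dPT} also use singularities of corank one, and these authors point out that higher singularities are not understood. It is noted in \cite{Ishikawa18} that maps with a dense regular locus need not be generic among all projections of integral maps. This does not say how complicated the generic singularities of honest fronts can be.

In this paper we show that they are unboundedly complicated. For every $r\geq 2$ there is a front in $\R P^5$ such that {\it every} nearby integral surface projects to a surface which contracts $r$ concurrent curves to a point. The same holds for the tangent map. So Problem 3 has no finite answer, even up to homeomorphism, and finite maps are not dense among fronts. The phenomenon occurs for embedded integral manifolds, and the examples are explicit polynomials.

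In \S\ref{sec:results} we introduce the examples and state the results. The basic one is the persistence theorem (Theorem \ref{main}). Its consequences are the result on surfaces (Theorem \ref{surfaces}), a universality theorem (Theorem \ref{universal}), and the unboundedness of generic singularities in all dimensions and codimensions $\geq2$ with one possible exception (Theorem \ref{all}).

In \S\ref{sec:legendre} a Legendre transform converts the integrality condition into linear second order equations for one function $u$. In our examples $u$ is a high power of a form $g$. The equations vary with the integral map, and in the rest of the paper we allow them to vary arbitrarily.

The main step is in \S\ref{sec:rigidity}, where we show that the examples have no non-trivial polynomial deformation by terms of lower degree. The equations force $u$ to remain a power of some polynomial $h$. Letting the exponent tend to infinity, we find that $h$ must vanish at all its critical points, and this makes $h$ homogeneous.

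In \S\ref{sec:point} we pass from polynomial deformations to arbitrary smooth ones by rescaling. In \S\ref{sec:cone} we recover the contracted set as a family of unstable manifolds. The consequences are derived in \S\ref{sec:generic}, and in \S\ref{sec:problems} we list the cases which remain open.

\medskip

Manifolds and maps are of class $C^\infty$ throughout.

\section{Integral maps and persistent singularities.}
\label{sec:results}

Let $n\geq2$. The Grassmannian bundle $\Gr(n,T\R P^{n+N})$ is the flag manifold ${\mathcal F}_{1,n+1}(\R^{n+N+1})$. It has local coordinates
$$
X\in\R^n,\qquad Y_i\in\R,\qquad P_i\in\R^n\qquad(0\leq i\leq N-1),
$$
where $(X,Y)$ are affine coordinates of $\R P^{n+N}$. The canonical differential system ${\mathcal C}={\mathcal C}_{1,n+1}$ is given by
\begin{equation}
\label{canonical}
dY_i=P_i\cdot dX\qquad(0\leq i\leq N-1).
\end{equation}
A map $F=(X,Y,P)$ from an $n$-manifold $M$ is {\it integral} if it satisfies (\ref{canonical}). We always write $f=(X,Y)$ for its projection. Following \cite{Ishikawa12}, we call $f$ a {\it frontal} if its regular locus is dense, and a {\it front} if in addition $F$ is an immersion. The {\it tangent map}, which parametrises the tangent variety, is
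$$
\Tan(f)(\xi,s)=\bigl(X(\xi)+s,\ (Y_i(\xi)+P_i(\xi)\cdot s)_i\bigr),\qquad s\in\R^n.
$$

Genericity refers to the $C^\infty$-topology on the space of integral maps $F$. The open sets below are defined by finitely many derivatives on one compact ball, so either the compact-open or the Whitney topology may be used.

We use two invariants of a map-germ $f$ at a point $a$. The {\it order} is the lowest degree occurring in the Taylor series of $f-f(a)$. It is invariant under diffeomorphisms of source and target. The {\it fibre} is the germ of $f^{-1}(f(a))$ at $a$. Its homeomorphism type is invariant under homeomorphisms of source and target.

A real form $g$ of degree $r\geq2$ in $\xi=(\xi_1,\dots,\xi_n)$ is {\it non-singular} if $dg\neq0$ on $\C^n\setminus\{0\}$. Subscripts on the letters $g,h,u,U,v,w$ denote partial derivatives. We fix a non-singular form $g$ and consider two cases.

\medskip
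\noindent
(I) $N\geq n+1$. We set $I=\{1,\dots,n\}$.

\smallskip
\noindent
(II) $n\geq3$, $N\geq2$, $r\geq3$, and there is a point $p\in\C^n$ with $g(p)=g_1(p)=0$ and $g_{11}(p)\neq0$. We set $I=\{1\}$.

\begin{Def}
\label{model}
{\rm
For an integer $k\geq2$, put $D=r(k+1)$ and $U=g^{k+1}/(k+1)$. Define $F_{g,k}:\R^n\to\Gr(n,T\R P^{n+N})$ by
$$
\begin{array}{lll}
X=\nabla U=g^k\nabla g,\quad & Y_0=(D-1)U,\quad & P_0=\xi,
\\[2mm]
& Y_j=gX_j, & P_j=g\,e_j+\dfrac{g_j}{D-1}\,\xi\quad(j\in I),
\end{array}
$$
where $e_1,\dots,e_n$ is the standard basis. The remaining $Y_i$ and $P_i$ are zero.
}
\end{Def}

Euler's relation gives $\xi\cdot dX=(D-1)dU$. Hence $dY_0=P_0\cdot dX$ and
$$
P_j\cdot dX=g\,dX_j+g_jg^k\,dg=d(gX_j).
$$
So $F_{g,k}$ is integral, and it is an embedding because $P_0=\xi$. The gradient map of $g$ is finite over $\C$, so the homogeneous map $g^k\nabla g$ is dominant. Thus
\begin{equation}
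\label{hessian}
\det\nabla^2U\not\equiv0,
\end{equation}
and the projection of $F_{g,k}$ is a front.

\begin{Th}
\label{main}
In case {\rm(I)} or {\rm(II)} there is a number $k_0$ with the following property. Let $k\geq k_0$ and let $B\subset\R^n$ be a closed ball centred at $0$. Then every integral map $F$ on $B$ which is sufficiently $C^D$-close to $F_{g,k}$ has an interior point $a$ such that:

{\rm(1)} The germ of $f$ at $a$ is a front of order $D-1$.

{\rm(2)} In case {\rm(I)}, if $Z$ is the fibre of $f$ at $a$, then the germ $(\R^n,Z,a)$ is homeomorphic to $(\R^n,g^{-1}(0),0)$. The fibre of $\Tan(f)$ at $(a,0)$ is $Z\times\{0\}$.
\end{Th}

Part (1) is proved in \S\ref{sec:point} and part (2) in \S\ref{sec:cone}.

\begin{Ex}
\label{lines}
{\rm
Let $n=2$, $N=3$ and $g=\mathrm{Im}(\xi_1+\sqrt{-1}\,\xi_2)^r$, a product of $r$ distinct real linear forms. Up to a scaling of the third coordinate, the front is
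$$
\bigl(g^kg_1,\ g^kg_2,\ g^{k+1},\ g^{k+1}g_1,\ g^{k+1}g_2\bigr):\R^2\to\R^5.
$$
It contracts the $r$ lines $g=0$. For large $k$, a small integral perturbation can neither remove the contracted curves nor move them away from a common point.
}
\end{Ex}

The case $N=3$ of the next theorem concerns Problem 3 of \cite{Ishikawa12}.

\begin{Th}
\label{surfaces}
Let $M$ be a surface, $N\geq3$ and $r\geq2$. The space of integral maps $M\to\Gr(2,T\R P^{N+2})$ has an open subset, containing liftings of frontals, every member of which has a point $a$ with the following property: $f$ is a front at $a$, and the fibres of $f$ at $a$ and of $\Tan(f)$ at $(a,0)$ are homeomorphic to a union of $r$ concurrent lines.

Consequently, in any dense set of integral maps, or of liftings of frontals, both the projections and their tangent maps have infinitely many topological types of singularities.
\end{Th}

For a subset $K\subset\R P^{n-1}$, let $\widehat K\subset\R^n$ be the cone over $K$.

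\begin{Th}
\label{universal}
Let $M$ be an $n$-manifold, $n\geq2$, $N\geq n+1$, and let $K\subset\R P^{n-1}$ be any closed smooth hypersurface. There is an open set of integral maps $M\to\Gr(n,T\R P^{n+N})$, containing liftings of frontals, every member of which has a point $a$ with the following property: $f$ is a front at $a$, its fibre $Z$ satisfies $(M,Z,a)\cong(\R^n,\widehat K,0)$ topologically, and the fibre of $\Tan(f)$ at $(a,0)$ is $Z\times\{0\}$.
\end{Th}

\begin{Th}
\label{all}
Let $M$ be an $n$-manifold, with $n\geq2$, $N\geq2$ and $(n,N)\neq(2,2)$. In any dense set of integral maps $M\to\Gr(n,T\R P^{n+N})$, or of liftings of frontals, the projections have front singularities of arbitrarily high order. If $N\geq3$, they have front singularities of infinitely many topological types.
\end{Th}

These three theorems are proved in \S\ref{sec:generic}.

\section{Legendre transforms and second order equations.}
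\label{sec:legendre}

By an {\it operator} we mean an expression $L=\sum_{b\leq c}\lambda^{bc}\pa_b\pa_c$ with functions $\lambda^{bc}$ as coefficients. We write $L\langle h\rangle=\sum_{b\leq c}\lambda^{bc}h_bh_c$. Then
\begin{equation}
\label{power}
L\left(\frac{h^{k+1}}{k+1}\right)=h^{k-1}\bigl(k\,L\langle h\rangle+h\,Lh\bigr).
\end{equation}
For a vector-valued function $P=(P^1,\dots,P^n)$ we set
$$
{\mathcal L}_Pv=\sum_{b=1}^n dP^b\wedge dv_b.
$$
Each component of this $2$-form is an operator applied to $v$.

Take the functions $P_j$, $j\in I$, of Definition \ref{model}. For $\alpha=(j,b,c)$ with $j\in I$ and $b<c$, let $L_\alpha$ be the $d\xi_b\wedge d\xi_c$-component of ${\mathcal L}_{P_j}$. Its coefficients are forms of degree $r-1$. Let $E=\sum\xi_b\pa_b$ be the Euler field. Since $\sum d\xi_b\wedge dv_b=0$ and $\sum\xi_b\,dv_b=d(Ev-v)$, we have
\begin{equation}
\label{formula}
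{\mathcal L}_{P_j}v=dg\wedge dv_j+\frac{1}{D-1}\,dg_j\wedge d(Ev-v).
\end{equation}
In particular
\begin{equation}
\label{split}
L_\alpha=\Lambda_\alpha(g)+\frac1{D-1}L'_\alpha,\qquad
\Lambda_\alpha(h):=h_b\pa_j\pa_c-h_c\pa_j\pa_b,
\end{equation}
where $L'_\alpha$ does not depend on $k$. Note that $\Lambda_\alpha(h)\langle h\rangle=0$ for every $h$.

\begin{Lem}
\label{legendre}
Let $F$ be an integral map $C^D$-close to $F_{g,k}$ on $B$. On a smaller ball, use $P_0$ as the coordinate $\xi$, and set $u=\xi\cdot X-Y_0$. Then $X=\nabla u$, and $u$ is $C^D$-close to $U$. Moreover there are operators $\widetilde L_\alpha$, with coefficients $C^{D-1}$-close to those of $L_\alpha$, such that
\begin{equation}
\label{system}
\widetilde L_\alpha u=0\quad\mbox{for all }\alpha.
\end{equation}
\end{Lem}

\Proof
The map $P_0$ is $C^D$-close to the identity, so it is a coordinate system. From $dY_0=\xi\cdot dX$ we get $du=X\cdot d\xi$. For $F_{g,k}$ itself, $u=U$. Differentiating $dY_j=P_j\cdot dX$ gives ${\mathcal L}_{P_j}u=0$, where $P_j$ now belongs to $F$. Take for $\widetilde L_\alpha$ the components of these operators.
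\QED

In particular $L_\alpha U=0$. From now on we use only (\ref{system}), and not the special origin of the $\widetilde L_\alpha$.

\section{Rigidity of polynomial solutions.}
\label{sec:rigidity}

The {\it leading form} of a polynomial is its homogeneous part of highest degree.

\begin{Prop}
\label{rigid}
In case {\rm(I)} or {\rm(II)}, the following holds for all sufficiently large $k$. Let $u$ be a real polynomial with leading form $U$. Let $\widetilde L_\alpha$ be operators such that the coefficients of $\widetilde L_\alpha-L_\alpha$ are real polynomials of degree $\leq r-2$. If {\rm(\ref{system})} holds, then after a translation of $\R^n$ the function $u-U$ is affine and $\widetilde L_\alpha=L_\alpha$ for all $\alpha$.
\end{Prop}

We prepare three lemmas. The first two hold for all $k\geq2$.

\begin{Lem}
\label{divisible}
Let $v$ be a form of degree $m$, $2\leq m<D$. If every $L_\alpha v$ is divisible by $g^{k-1}$, then $v$ is divisible by $g^k$.
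\end{Lem}

\Proof
Suppose that $v=g^iw$ with $i\leq k-1$ and $w$ not divisible by $g$. Since $g$ has no multiple factor, there is a connected component $C$ of the complex manifold $\{g=0\}\setminus\{0\}$ on which $w\not\equiv0$. The field $E$ is tangent to $C$. For $n\geq3$ the form $g$ is irreducible, so there is only one component. Put $\kappa=(m-1)/(D-1)<1$. By (\ref{formula}), the hypothesis is
\begin{equation}
\label{congruence}
dg\wedge dv_j+\kappa\,dg_j\wedge dv\equiv0\pmod{g^{k-1}}\qquad(j\in I).
\end{equation}

Suppose first that $i\geq1$. The left hand side of (\ref{congruence}) is congruent modulo $g^i$ to
$$
i\,g^{i-1}\,dg\wedge\bigl(d(g_jw)-\kappa\,w\,dg_j\bigr).
$$
Hence the $1$-form $d(g_jw)-\kappa w\,dg_j$ restricts to zero on $C$. Evaluating it on $E$, we obtain
$$
\bigl(\deg w+(1-\kappa)(r-1)\bigr)\,g_jw=0\quad\mbox{on }C.
$$
The first factor is positive. Also $g_j\not\equiv0$ on $C$ for some $j\in I$. In case (I) this is because $dg\neq0$. In case (II) it is because $g$ is irreducible and $g_1$ is a non-zero form of lower degree. This is a contradiction.

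Therefore $i=0$, and $v\not\equiv0$ on $C$. The $2$-form in (\ref{congruence}) vanishes at the points of $C$. Contracting it with $E$ and dividing by $\kappa$, we obtain at these points
\begin{equation}
\label{contracted}
(D-1)\,v_j\,dg=(r-1)\,g_j\,dv-m\,v\,dg_j.
\end{equation}
In case (I), multiply by $\xi_j$ and sum over $j$. This gives $m(D+r-2)\,v\,dg=0$ at the points of $C$, a contradiction.

In case (II) we have only $j=1$, and we draw three consequences from (\ref{contracted}). Restricting it to $C$, and evaluating it on $e_1$, we get
\begin{align}
(r-1)\,g_1\,dv&=m\,v\,dg_1&&\mbox{on }C,\label{first}\\
(D-r)\,g_1v_1&=-m\,v\,g_{11}&&\mbox{on }C.\label{second}
\end{align}
Its exterior product with $dg_1$ is $(r-1)g_1\,dg_1\wedge dv=(D-1)v_1\,dg_1\wedge dg$. Substituting this in (\ref{congruence}), we get
\begin{equation}
\label{third}
(r-1)\,g_1\,dv_1=(m-1)\,v_1\,dg_1\quad\mbox{on }C.
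\end{equation}
At the point $p$ of condition (II), the vector $e_1$ is tangent to $C$ and $dg_1(e_1)\neq0$. So $\{g_1=0\}$ is a smooth hypersurface of $C$ near $p$. Let $\ord$ be the order of vanishing along it. By (\ref{first}), $\ord\,v=m/(r-1)$. By (\ref{second}), $v_1\not\equiv0$ on $C$ and $\ord\,v_1=\ord\,v-1$. By (\ref{third}), $\ord\,v_1=(m-1)/(r-1)$. These equalities give $r=2$, contrary to (II).
\QED

\begin{Lem}
\label{root}
Under the hypotheses on $u$ and $\widetilde L_\alpha$ in Proposition \ref{rigid}, there is a real polynomial $h$ with leading form $g$ such that $u-h^{k+1}/(k+1)$ is affine.
\end{Lem}

\Proof
Among the real polynomials with leading form $g$, choose $h$ so that $w=u-h^{k+1}/(k+1)$ has the least possible degree $m$. Then $m<D$. Suppose that $m\geq2$, and let $v$ be the leading form of $w$. By (\ref{system}) and (\ref{power}), $\widetilde L_\alpha w$ is divisible by $h^{k-1}$. The form $L_\alpha v$ is either zero or the leading form of $\widetilde L_\alpha w$, so it is divisible by $g^{k-1}$. By Lemma \ref{divisible}, $v/g^k$ is a form, of degree less than $r$. Replacing $h$ by $h+v/g^k$ lowers $m$, a contradiction.
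\QED

The next lemma is essentially known. It is a form of the theorem that an isolated critical point cannot split within one level set (Gabrielov, Lazzeri, L\^e \cite{Le}). It also follows from the fact that a projective hypersurface with isolated singularities and polar degree zero is a cone (see \cite{Huh}). We include a direct proof.

\begin{Lem}
\label{critical}
Let $h$ be a real polynomial with leading form $g$. If $h$ vanishes at all its complex critical points, then $h(\xi)=g(\xi-a)$ for some $a\in\R^n$.
\end{Lem}

\Proof
Since $g$ is non-singular, there is a constant $A$ such that
\begin{equation}
\label{growth}
|\xi|^{r-1}\leq A\,(1+|\nabla h(\xi)|)\qquad(\xi\in\C^n).
\end{equation}
So $\nabla h$ is a finite map, and $h$ has finitely many critical points. Let $\xi^0$ be a non-critical point and put $\eta=\nabla h(\xi^0)$. Consider the set $\{(\xi,t)\mid\nabla h(\xi)=t\eta\}$. By (\ref{growth}), each of its irreducible components is a curve which is finite and surjective over the $t$-line. Let $R$ be the normalisation of a component through $(\xi^0,1)$.

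On $R$ we have $dh=t\,d(\eta\cdot\xi)$, and $h=0$ where $t=0$. Hence $h/t$ is holomorphic on $R$ and vanishes where $t=0$. It follows that
$$
\frac{rh-\xi\cdot\nabla h}{t}=r\,\frac ht-\eta\cdot\xi
$$
is holomorphic on $R$. The numerator on the left is a polynomial in $\xi$ of degree $\leq r-1$, so the function is bounded by (\ref{growth}). As $R$ is an affine algebraic curve, the function is constant. Comparing its values at $(\xi^0,1)$ and at a zero of $t$, we find a critical point $a$ with
$$
r\,h(\xi^0)=(\xi^0-a)\cdot\nabla h(\xi^0).
$$
There are only finitely many possibilities for $a$, so one of them satisfies this relation identically in $\xi^0$. By Euler's theorem $h(\xi)=g(\xi-a)$. The point $a$ is the only critical point of $h$, so it is real.
\QED

\ProofOf{Proposition \ref{rigid}}
We use a standard property of a regular sequence $h_1,\dots,h_n$ with ideal $J$: in a relation $\sum A^bh_b\in J^2$, or in a relation $\sum_{b\leq c}A^{bc}h_bh_c=0$, all the coefficients belong to $J$.

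Let ${\mathcal O}$ be the finite-dimensional space of operators whose coefficients are polynomials of degree $\leq r-2$. The ideal $(g_1,\dots,g_n)$ contains no non-zero form of degree $\leq r-2$. Taking leading forms, we therefore see that for each $h$ with leading form $g$,
\begin{equation}
\label{injective}
\mbox{the linear map }\Theta\mapsto\Theta\langle h\rangle\mbox{ is injective on }{\mathcal O}.
\end{equation}

By Lemma \ref{root} and (\ref{power}), there is a polynomial $h$ with leading form $g$ such that
\begin{equation}
\label{hequation}
k\,\widetilde L_\alpha\langle h\rangle+h\,\widetilde L_\alpha h=0.
\end{equation}
Fix an inner product on polynomials. Call $h$ {\it centred} if its part of degree $r-1$ is orthogonal to $g_1,\dots,g_n$. These forms are linearly independent, so exactly one translate of $h$ is centred. We claim that for large $k$ a centred solution of (\ref{hequation}) is equal to $g$.

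If not, there is a sequence $k\to\infty$ with centred solutions $h^{[k]}\neq g$. The hypotheses are preserved when we substitute $t\xi$ for $\xi$, divide $h$ by $t^r$, and divide the coefficients of the operators by $t^{r-1}$. So we may assume $\|h^{[k]}-g\|=1$. A subsequence then converges to a centred polynomial $h^*\neq g$ with leading form $g$.

For each $\alpha$ write
$$
\widetilde L_\alpha=\Lambda_\alpha(h^{[k]})+\frac1k\,\Theta^{[k]}.
$$
By (\ref{split}), $\Theta^{[k]}$ is the sum of the bounded operator $\frac{k}{D-1}L'_\alpha$ and an element of ${\mathcal O}$. Equation (\ref{hequation}) becomes
\begin{equation}
\label{theta}
\Theta^{[k]}\langle h^{[k]}\rangle+\frac1k\,h^{[k]}\,\Theta^{[k]}h^{[k]}
=-h^{[k]}\,\Lambda_\alpha(h^{[k]})\,h^{[k]}.
\end{equation}
The right hand side is bounded. The left hand side is a linear function of $\Theta^{[k]}$, and these linear functions converge to $\Theta\mapsto\Theta\langle h^*\rangle$. By (\ref{injective}), the sequence $\Theta^{[k]}$ is bounded. Pass to the limit in (\ref{theta}) along a subsequence, taking $j=1$ and now writing $h$ for $h^*$. We obtain
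$$
h\,(h_bh_{1c}-h_ch_{1b})\in J^2\quad(b<c),\qquad J=(h_1,\dots,h_n).
$$

Let $q$ be a complex critical point of $h$. It is isolated, so $h_1,\dots,h_n$ is a regular sequence in the local ring at $q$. In this ring we get $h\,h_{1b}\in J$ for every $b$. If $h(q)\neq0$, it follows that $\pa_1J\subset J$. But $J$ contains a power of $\xi_1-q_1$, and repeated differentiation then gives $1\in J$, which is absurd. Hence $h$ vanishes at all its critical points. By Lemma \ref{critical}, $h^*$ is a translate of $g$. Being centred, it equals $g$. This contradiction proves the claim.

Thus for large $k$ we may assume, after a translation, that $h=g$. Then $u-U$ is affine. The operator $\Theta=\widetilde L_\alpha-L_\alpha$ belongs to ${\mathcal O}$ and satisfies $\Theta\langle g\rangle+\frac1k\,g\,\Theta g=0$. For large $k$, (\ref{injective}) gives $\Theta=0$.
\QED

\section{Persistence of the singular point.}
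\label{sec:point}

Fix $k$ such that Proposition \ref{rigid} holds. Denote by $T^m_av$ the homogeneous part of degree $m$ of the Taylor series of $v$ at $a$. For an operator, $T^m_a$ is applied to the coefficients.

\begin{Prop}
\label{point}
Let $u$ and $\widetilde L_\alpha$ satisfy {\rm(\ref{system})} on a ball centred at $0$. If they are sufficiently close to $U$ in $C^D$ and to $L_\alpha$ in $C^{r-1}$, then there is a point $a$ such that
$$
T^m_au=0\quad(2\leq m<D),\qquad T^m_a\widetilde L_\alpha=0\quad(0\leq m<r-1).
$$
As $(u,\widetilde L_\alpha)$ tends to $(U,L_\alpha)$, we have $a\to0$, $T^D_au\to U$ and $T^{r-1}_a\widetilde L_\alpha\to L_\alpha$.
\end{Prop}

\Proof
The forms $U_1,\dots,U_n$ are linearly independent, and $T^{D-1}_aU=\sum a_bU_b$. By the inverse function theorem, for $u$ close to $U$ there is a unique $a$ near $0$ such that $T^{D-1}_au$ is orthogonal to $U_1,\dots,U_n$. This point tends to $0$ as $u\to U$, which gives the last assertion. Put
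$$
\rho=\max\left\{\ \max_{2\leq m<D}\|T^m_au\|^{1/(D-m)},\quad
\max_{\alpha,\ 0\leq m<r-1}\|T^m_a\widetilde L_\alpha\|^{1/(r-1-m)}\right\}.
$$
We have to show that $\rho=0$.

Otherwise there is a sequence of solutions converging to $(U,L_\alpha)$ with $\rho>0$. Along it $\rho\to0$. Consider the functions
$$
\rho^{-D}\bigl(u(a+\rho\xi)-u(a)-\rho\,\xi\cdot\nabla u(a)\bigr)
$$
and the operators with coefficients $\rho^{-(r-1)}\lambda(a+\rho\xi)$, where $\lambda$ runs over the coefficients of $\widetilde L_\alpha$. They again satisfy (\ref{system}). Their Taylor forms at $0$ of degrees less than $D$, respectively less than $r-1$, have norm at most $1$, and one of them has norm exactly $1$. Their derivatives of order $D$, respectively $r-1$, converge uniformly on compact sets to those of $U$ and $L_\alpha$.

By Taylor's formula, a subsequence of the functions converges in $C^2$ on compact sets, and the operators converge uniformly on compact sets. The limit $(u^*,L^*_\alpha)$ is a polynomial solution of the kind considered in Proposition \ref{rigid}. Hence there is $a^*\in\R^n$ such that $u^*(\xi)-U(\xi-a^*)$ is affine and $L^*_\alpha$ is the translate of $L_\alpha$ by $a^*$. The part of degree $D-1$ of $u^*$ is $-\sum a^*_bU_b$, and it is orthogonal to all $U_b$. So $a^*=0$. Then all the lower Taylor forms of the limit vanish, whereas one of them has norm $1$. This is a contradiction.
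\QED

\ProofOf{Theorem \ref{main} {\rm(1)}}
Apply Lemma \ref{legendre} and Proposition \ref{point}. The map $X-X(a)=\nabla u-\nabla u(a)$ has order $D-1$ at $a$. By (\ref{canonical}), each $Y_i-Y_i(a)$ has order at least $D-1$. So $f$ has order $D-1$. By (\ref{hessian}), the form $\det\nabla^2(T^D_au)$ is non-zero. Hence $\det\nabla^2u$ is not flat at $a$, and its zero set is nowhere dense near $a$. Finally $F$ is an immersion near $a$, because $P_0$ is a coordinate system.
\QED

\section{Persistence of the contracted cone.}
\label{sec:cone}

In this section we are in case (I). Move the point $a$ of Proposition \ref{point} to the origin, and subtract from $u$ its affine part there. Then $u$ vanishes to order $D$ and the coefficients of $\widetilde L_\alpha$ vanish to order $r-1$. Their Taylor forms of these degrees are as close as we wish to $U$ and $L_\alpha$. Let $K=g^{-1}(0)\cap S^{n-1}$.

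\begin{Prop}
\label{cone}
Let $k$ be sufficiently large. Near $0$, the sets $\{u=0\}$ and $\{\nabla u=0\}$ are equal to one and the same set $Z$. Each point of $Z\setminus\{0\}$ is joined to $0$ by a smooth arc in $Z$, and $(\R^n,Z,0)$ is homeomorphic to $(\R^n,g^{-1}(0),0)$.
\end{Prop}

\Proof
{\it Step 1: reduction to a first order equation.}
At a point $\theta\in K$, regard the operators as linear conditions on a symmetric matrix $H$, the Hessian. The conditions given by the $\Lambda_\alpha(g)$ say that every row of $H$ is proportional to $\nabla g(\theta)$. Together with $H(\nabla g(\theta),\nabla g(\theta))=0$, they imply $H=0$. Injectivity of a linear map is an open condition and $K$ is compact. So by (\ref{split}), for large $k$ the same implication holds for the $L_\alpha$ at all points of $K$. Fix such a $k$.

Given $\theta\in K$, take orthonormal coordinates $(x,x',y)\in\R\times\R^{n-2}\times\R$ with $\theta=(1,0,0)$ and with $\pa_y$ in the direction of $\nabla g(\theta)$. We work in the chart
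$$
\xi=x\,(1,t,z)
$$
of the blow-up of the origin, with $(t,z)$ in a small box around $(0,0)$ and $x$ small. In this chart $E=x\pa_x$ and $\pa_z=x\pa_y$. The box will be chosen in terms of $g$ and $k$ only.

The coefficients of $\widetilde L_\alpha$, divided by $x^{r-1}$, are smooth functions of $(x,t,z)$. By the first paragraph, a fixed choice of $\binom{n+1}2-1$ of the equations (\ref{system}) can be solved for the other second derivatives of $u$ in terms of $u_{yy}$. We obtain
\begin{equation}
\label{Q}
\nabla^2u=u_{yy}\,Q(x,t,z)\qquad(x\neq0)
\end{equation}
with a smooth matrix $Q$. The restriction of $Q$ to $x=0$ depends only on the forms $T^{r-1}_0\widetilde L_\alpha$, and it is $C^1$-close to the corresponding matrix for $(U,L_\alpha)$. Let $\beta$ be the scalar product of $(1,t,z)$ with the last column of $Q$. Then $Eu_y=x\beta u_{yy}$, that is,
\begin{equation}
\label{transport}
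(x\pa_x-\beta\,\pa_z)\,u_y=0.
\end{equation}

{\it Step 2: an invariant hypersurface.}
For $(U,L_\alpha)$ the function $\beta$ is
$$
(D-1)\frac{U_y}{U_{yy}}=(D-1)\frac{g\,g_y}{k\,g_y^2+g\,g_{yy}},
$$
evaluated at $(1,t,z)$. In a small box its zero set is $\{g=0\}$, a graph over the $t$-variables, and there $\pa_z\beta=(D-1)/k$. Hence for our $u$, the zero set of $\beta(0,t,z)$ is a $C^1$-close graph, on which
\begin{equation}
\label{exponent}
0<\pa_z\beta<\frac{D-1}{k-1}.
\end{equation}
For each $t$, the planar vector field $x\pa_x-\beta\pa_z$ therefore has a hyperbolic saddle on $x=0$, with eigenvalues $1$ and $-\pa_z\beta$. The unstable manifolds of a smooth family of hyperbolic zeros form a smooth family. Here they are transverse to $x=0$, so they form a smooth hypersurface $z=\varphi(x,t)$. In the coordinates $(x,t,\zeta)$, where $\zeta=z-\varphi(x,t)$, the vector field is
$$
x\pa_x-\gamma\,\zeta\pa_\zeta.
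$$
Here $\gamma$ is smooth, and $\gamma(0,t,0)$ is the number $\pa_z\beta$ in (\ref{exponent}).

{\it Step 3: vanishing along the hypersurface.}
Write $u_y=x^{D-1}W$ with $W$ smooth. Equation (\ref{transport}) reads
$$
x\,\pa_xW-\gamma\,\zeta\,\pa_\zeta W+(D-1)W=0.
$$
Suppose that $W$ is divisible by $\zeta^i$, where $0\leq i\leq k-1$. Let $\omega(x,t)$ be the restriction of $W/\zeta^i$ to $\zeta=0$. Then
$$
x\,\pa_x\omega=-(D-1-i\gamma)\,\omega.
$$
By (\ref{exponent}), the factor $D-1-i\gamma$ is positive and bounded away from zero for small $x$. So any non-zero solution is unbounded as $x\to0$. Hence $\omega=0$, and $W$ is divisible by $\zeta^{i+1}$. By induction,
$$
W=\zeta^kW^*.
$$
The function $W(0,t,z)$ is $C^k$-close to $g^kg_y(1,t,z)$, whose $k$-th derivative in $z$ has no zero in a small box. By the integral form of Taylor's formula, $W^*$ has no zero for small $x$.

Since $k\geq2$, the function $u_{yy}$ vanishes on $\{\zeta=0\}$. By (\ref{Q}), so does $\nabla^2u$. The curves $t=\mathrm{const}$ in $\{\zeta=0\}$ pass through the origin of $\R^n$, so $\nabla u$ and $u$ vanish on them. At a point with $x\neq0$ and $\zeta\neq0$ we have $u_y\neq0$. We also have $u\neq0$ there, by integrating $\pa_zu=x^D\zeta^kW^*$ from $\zeta=0$.

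{\it Step 4: conclusion.}
Cover $K$ by the interiors of finitely many such boxes. In the remaining directions $U$ is bounded away from zero on the unit sphere, so neither $u$ nor $Eu$ vanishes for small $|\xi|>0$. This proves the assertions on the zero sets and on the arcs.

In polar coordinates $[0,\varepsilon]\times S^{n-1}$, with $\varepsilon$ small, the closure of $Z\setminus\{0\}$ is a compact smooth hypersurface transverse to all the spheres. Its intersection with $\{0\}\times S^{n-1}$ is $C^1$-close to $K$, hence isotopic to $K$. By the isotopy extension theorem, a diffeomorphism preserving the radius carries the hypersurface to $[0,\varepsilon]\times K$. It descends to the required homeomorphism.
\QED

\ProofOf{Theorem \ref{main} {\rm(2)}}
We return to the notation of Lemma \ref{legendre}. By Proposition \ref{cone}, near $a$ we have
$$
Z=\{X=X(a)\}=\{\xi\mid u(\xi)-u(a)-(\xi-a)\cdot X(a)=0\}.
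$$
The fibre of $f$ is contained in $Z$. Conversely, $dY_i=P_i\cdot dX=0$ along the arcs in $Z$, so $f$ is constant on $Z$.

Suppose that $\Tan(f)(\xi,s)=f(a)$, with $\xi$ near $a$. Then $s=X(a)-X(\xi)$ and $Y_0(\xi)+\xi\cdot s=Y_0(a)$. Since $Y_0=\xi\cdot X-u$, the latter equation says that $\xi\in Z$. Hence $s=0$. Conversely, $\Tan(f)$ maps $Z\times\{0\}$ to $f(a)$.
\QED

\section{Singularities of generic fronts and tangent varieties.}
\label{sec:generic}

First we transfer the examples to an arbitrary $n$-manifold $M$. A generic map $\psi:M\to\R^n$ has a dense set of regular points. After a translation, we may assume that $\psi$ maps an open subset of $M$ diffeomorphically onto a neighbourhood of a ball $B$ centred at $0$. Then $F_{g,k}\circ\psi$ is integral, and its projection is a frontal. Consider the integral maps on $M$ which, in the chart $\psi$, are sufficiently $C^D$-close to $F_{g,k}$ on $B$. They form an open set, and Theorem \ref{main} applies to all of them.

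\medskip

\ProofOf{Theorem \ref{surfaces}}
Apply this construction to the form $g$ of Example \ref{lines}. The fibres, with the base point removed, have $2r$ local components. So different values of $r$ give different topological types. A dense set meets the open set for every $r$.
\QED

\ProofOf{Theorem \ref{universal}}
We use the classical approximation argument of Seifert \cite{Seifert}. The hypersurface $K$ is the transverse zero set of a section of a real line bundle on $\R P^{n-1}$. Such a section is an even or an odd function on $S^{n-1}$. Approximate it in $C^1$ by a polynomial of the same parity. Multiplying the homogeneous parts by powers of $|\xi|^2$, we obtain a form of degree at least $2$. A small real perturbation $g$ of this form is non-singular, and its real zero set is isotopic to $K$. Apply Theorem \ref{main} in case (I).
\QED

\ProofOf{Theorem \ref{all}}
If $n=2$, then $N\geq3$, and Theorem \ref{main} in case (I) gives both assertions.

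Let $n\geq3$. The form $\xi_2^{r-1}\xi_3+\xi_1^2\xi_2^{r-2}$, $r\geq3$, satisfies $g=g_1=0$, $g_{11}\neq0$ and $dg\wedge dg_1\neq0$ at $e_2$. By the implicit function theorem, every nearby real non-singular form satisfies (II). Theorem \ref{main} (1) then gives open sets with points of order $r(k+1)-1$, for all large $k$.

Finally let $n\geq3$ and $N\geq3$. Take a surface $(X,Y,P)$ as in Theorem \ref{main}, with $g$ as in Example \ref{lines}. Form the integral map
$$
(\xi,\tau)\mapsto\bigl((X(\xi),\tau),\ Y(\xi),\ (P_i(\xi),0)_i\bigr),
\qquad(\xi,\tau)\in\R^2\times\R^{n-2},
$$
and transfer it to $M$ as above. For any nearby integral map, the equations $X_3=\dots=X_n=0$ define a surface close to $\{\tau=0\}$. On it, the functions $X_1,X_2,Y_i$ and the first two components of the $P_i$ form an integral surface close to the original one. Let $a$ be its point given by Theorem \ref{main}. The fibre of the whole map $f$ at $a$ lies in this surface, so it is homeomorphic to $r$ concurrent lines.

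The first two components of $P_0$, together with $X_3,\dots,X_n$, are coordinates near $a$. The Jacobian determinant of $X$ is not flat at $a$, because its restriction to the surface is not. So $f$ is a front at $a$.
\QED

\begin{Rem}
{\rm
The topology on the liftings is essential. If only $f$ were required to be close, one could perturb a surface in $\R P^5$ to an immersion. Theorem \ref{main} shows that for our examples the tangent planes of such immersions cannot converge smoothly.
}
\end{Rem}

\section{Remaining cases and open problems.}
\label{sec:problems}

The proof gives no explicit value of $k_0$. In codimension two it gives the persistence of the order, but not of the fibre. For $n=N=2$ the system (\ref{system}) is a single equation, and the case $i=0$ in the proof of Lemma \ref{divisible} cannot be excluded. Our results say nothing about codimension one, where Givental' \cite{Givental86} conjectured that generic isotropic maps of surfaces have only open Whitney umbrellas as singularities. We end with three questions.

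\medskip
\noindent
{\it Problem 1:} Decide whether fronts of dimension two in $\R P^4$ have persistent singular points of arbitrarily high order.

\smallskip
\noindent
{\it Problem 2:} Decide whether the contracted cone, and not only the order, persists in case (II).

\smallskip
\noindent
{\it Problem 3:} Decide whether infinitely many topological types also occur for the tangent varieties to projections of generic ${\mathcal C}_{1,3,5}$-integral surfaces in ${\mathcal F}_{1,3,5}(\R^6)$, the subject of Problem 4 in \cite{Ishikawa12}.

\end{document}
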